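\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\vol}{\mathrm{volume}}

\begin{document}

\title{On symplectic barcodes and the volume they miss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we answer the question of whether the volume of a domain can be recovered from the barcodes of its symplectic homology. Our main result is that, in every dimension $2n\geq 6$, it cannot. We construct smooth strongly convex domains whose volumes fill an interval, and whose ordinary and rational $S^1$-equivariant barcodes agree in every degree and at every action. In particular, the Weyl law of embedded contact homology has no higher dimensional analogue which depends only on these barcodes.

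We also prove two results in low dimensions. The equivariant barcode does determine the volume of every smooth convex toric domain in $\RR^4$. On the other hand, there are two Riemannian metrics on $S^2$ with different areas and the same length spectrum, counted with multiplicities.

The constructions start from the blind spots of symplectic capacities found by Kerman and Liang. We place one perturbation in several blind spots at once, and use an identity between sublattices of $\ZZ^2$ to move it without changing the periods that it creates.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{chr}, Cristofaro-Gardiner, Hutchings and Ramos prove a Weyl law which recovers the volume of a star-shaped domain in $\RR^4$ from the actions of closed Reeb orbits on its boundary. This law and its relatives, surveyed in \cite{cg}, underlie much of the recent progress in low dimensional Hamiltonian dynamics. The orbits are selected by embedded contact homology, which has no known counterpart in higher dimensions. There, the basic invariant built from closed orbits is filtered symplectic homology, from which Gutt and Hutchings extract their capacities $c_k$ in \cite{gh}. In \cite{kl}, Kerman and Liang show that the $c_k$ do not determine the volume, even for smooth strictly convex domains. However, the $c_k$ record only the infinite bars of the equivariant barcode, and this leaves open whether the volume is carried by the finite bars. Here we show that it is not.

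\subsection{Results}
Let $X\subset\RR^{2n}$ be a compact star-shaped domain with smooth boundary. We write $\BB(X)$ and $\BB^{S^1}(X)$ for the graded barcodes of its positive symplectic homologies
$$
T\mapsto SH_*^{+,<T}(X;\ZZ_2)\qquad\text{and}\qquad T\mapsto SH_*^{S^1,+,<T}(X;\QQ),
$$
see \cite{prsz,us}. We discard bars of length zero and ignore whether a bar contains its endpoints. A domain is \emph{strongly convex} if its boundary is smooth and positively curved.

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. A \emph{convex toric domain} is a set $X_\Omega=\mu^{-1}(\Omega)$, where $\Omega\subset\RR^n_{\geq0}$ is compact, convex, has nonempty interior, and is closed under decreasing coordinates. The volumes of $X_\Omega$ and $\Omega$ are equal.

\bigskip
\noindent{\bf Do the barcodes of a domain determine its volume?}
\medskip

The standard examples suggest that they might. Filtered symplectic homology determines the parameters of an ellipsoid. It also determines those of a polydisk, \cite{fhw}, although the $c_k$ see only the smallest of them. Moreover, Hutchings has announced a classification of generic convex toric domains in $\RR^4$ by means of their barcodes, \cite{hu}. Our main theorem is the following.

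\begin{theorem}\label{main}
For every $n\geq3$ there is a $\delta_0>0$ and a collection $\{V_\delta\}_{\delta\in[0,\delta_0]}$ of strongly convex toric domains in $\RR^{2n}$ such that
$$
\BB(V_\delta)=\BB(V_0),\qquad \BB^{S^1}(V_\delta)=\BB^{S^1}(V_0),\qquad \vol(V_\delta)=\vol(V_0)+\delta.
$$
Moreover, for all $T$ and $k$, the number of Lagrangian fibres of $\mu$ in $\partial V_\delta$ that are filled by closed Reeb orbits of period $T$ and Maslov index $2k$ is independent of $\delta$. The remaining closed orbits are common to all the $\partial V_\delta$.
\end{theorem}

Thus no formula in these barcodes, asymptotic or otherwise, computes the volume. The domains $V_\delta$ do not depend continuously on $\delta$.

\bigskip
\noindent{\bf Can this happen for convex toric domains in $\RR^4$?}
\medskip

It cannot, and no genericity assumption is needed to rule it out.

\begin{theorem}\label{four}
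Two convex toric domains in $\RR^4$ with smooth boundaries and the same barcode $\BB^{S^1}$ have the same volume.
\end{theorem}

So the bound $n\geq 3$ is sharp within the class of convex toric domains. It also follows that the domains of varying volume in \cite{kl} are distinguished by their barcodes.

\bigskip
\noindent{\bf Does the length spectrum of a surface determine its area?}
\medskip

The \emph{marked} length spectrum determines the area of a negatively curved surface, see \cite{cd}. For spheres of revolution with one equator, it determines the geodesic flow up to conjugacy, by work of Abbondandolo and Mazzucchelli in \cite{am}. At the other extreme, the \emph{set} of lengths does not determine the volume, as shown by the finite covers constructed in \cite{lmnr}. We settle the intermediate case, in which the marking is forgotten but the surface and the multiplicities are retained.

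\begin{theorem}\label{sphere}
There are two smooth Riemannian metrics on $S^2$ with different areas such that, for every $T>0$, their spaces of unit speed closed geodesics of length $T$ are homeomorphic.
\end{theorem}

\subsection{Methods and Ideas}
For $v\in\RR^n$ set $|v|=v_1+\dots+v_n$, and let $h(v)=\max_{x\in\Omega}\langle v,x\rangle$ be the support function of $\Omega$. It is nondecreasing in each variable on $\RR^n_{\geq 0}$. The idea of Kerman and Liang is that, for symmetric $\Omega$, the capacities collapse to values of $h$ at a sparse set of lattice points. Between the boundary points with these normals lie \emph{blind spots}, where a bump changes the volume but no capacity.

\medskip
\noindent{\bf Collapse of the barcode.}
The barcodes of a strictly convex $\Omega$ involve a dense set of normals, so a bump cannot hide from them in this way. It can still be placed in a spot which is blind to all \emph{short} lattice vectors. Its effect on the barcodes then collapses to a list of values of $h$.

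For an integer $k$ and an interval $I$, let $\mathfrak b(k,I)$ consist of $\binom{n-1}{i}$ copies of $I$ in degree $n+2k-i$, for each $i$. Let $\mathfrak b^{S^1}(k,I)$ consist of $\binom{n-2}{i}$ copies of $I$ in degree $n-1+2k-i$, for each $i$. We view barcodes as formal sums of bars.

\begin{proposition}\label{collapse}
Let $X_\Omega$ and $X_{\Omega'}$ be smooth convex toric domains in $\RR^{2n}$, $n\geq 2$, with support functions $h$ and $h'$. Suppose that $\sigma\in\{1,\dots,n\}$ and $W\subset\ZZ^n_{>0}$ satisfy the following.
\begin{itemize}
\item[(i)] If $v\in\ZZ^n_{\geq0}$ and $h(v)\neq h'(v)$, then $v$ and $v-e_\sigma$ lie in $W$.
\item[(ii)] For $g\in\{h,h'\}$, $w\in W$ and all $j$, we have $g(w+e_\sigma-e_j)\leq g(w)$ and $g(w+e_\sigma)\leq g(w+e_j)$.
\end{itemize}
Then
$$
\BB(X_{\Omega'})-\BB(X_\Omega)=\sum_{w\in W}\Big(\mathfrak b\big(|w|,[h'(w),h'(w+e_\sigma)]\big)-\mathfrak b\big(|w|,[h(w),h(w+e_\sigma)]\big)\Big),
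$$
and the same formula holds for $\BB^{S^1}$ with $\mathfrak b^{S^1}$ in place of $\mathfrak b$.
\end{proposition}

\medskip
\noindent{\bf Local symmetries that change volume.}
In place of the permutation symmetry of \cite{kl}, we use linear maps which identify small patches of $\partial\Omega$ and need not be unimodular. They are modeled on the following sublattices of $\ZZ^2=\{(a,b)\}$:
$$
\Lambda_1=\ZZ^2,\quad \Lambda_2=\Lambda_3=2\ZZ^2,\quad \Lambda_4=\{a+b\text{ even}\},\quad\Lambda_5=\{a\text{ even}\},\quad\Lambda_6=\{b\text{ even}\}.
$$
Their indicator functions satisfy
\begin{equation}\label{klein}
1_{\Lambda_1}+1_{\Lambda_2}+1_{\Lambda_3}=1_{\Lambda_4}+1_{\Lambda_5}+1_{\Lambda_6},
\end{equation}
since both sides equal $3$ on $2\ZZ^2$ and $1$ elsewhere. Their indices $d_i=[\ZZ^2:\Lambda_i]$ satisfy
\begin{equation}\label{index}
d_1+d_2+d_3=9,\qquad d_4+d_5+d_6=6.
\end{equation}
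We build a domain whose boundary contains six linear images of one patch, with the $i$th image carrying the lattice $\Lambda_i$. A bump can be put on the first three images or on the last three. {\bf By \eqref{klein} the two choices produce the same bars, and by \eqref{index} they produce different volumes.}

Identity \eqref{klein} is a form of the Brauer relation of the Klein four-group. Such relations are the basis of Sunada's method, \cite{su,pa}, where they are weighted so as to preserve volume. Moving a bump without changing a length spectrum is also the idea behind the Penrose--Lifshits billiards studied in \cite{fk}.

\subsection{Organization}
Section \ref{model} contains two chain complexes which compute the barcodes of a convex toric domain. These are used in Section \ref{cancel} to prove Proposition \ref{collapse}. The domain with six patches is built in Section \ref{patches}. Theorems \ref{main}, \ref{four} and \ref{sphere} are proved in Section \ref{proofs}, and Section \ref{open} records what they leave open.

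\section{The barcodes of a convex toric domain}\label{model}

We claim no novelty for the models of this section. Closely related ones appear in the work of Siegel \cite{si}, Zhang \cite{zh}, and Li and Zhang \cite{lz}. We derive the versions that we need from Clarke duality.

Let $X\subset\CC^n$ be a convex body with $0$ in its interior. Let $H_X$ be the $2$-homogeneous function equal to $1$ on $\partial X$, and let $H_X^*$ be its Fenchel conjugate. For an $H^1$ loop $x\colon\RR/\ZZ\to\CC^n$ of mean zero, let $\mathcal A(x)$ be its symplectic action, and set
$$
\Psi(x)=\int_0^1H_X^*(-i\dot x)\,dt,\qquad N_T=\{x\mid\Psi(x)<T\mathcal A(x)\}.
$$
Then $N_T$ is the open cone on $\{\mathcal A=1,\ \Psi<T\}$, and $S^1$ acts on it by time shifts. The following result builds on \cite{ak}. The first isomorphism is Theorem C.1 of \cite{ma}. The second is Theorem C.2 of \cite{ma}, as extended to arbitrary coefficients in \cite{de}.

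\begin{theorem}[\cite{ma}, \cite{de}]\label{clarke}
Let $X$ be strongly convex with nondegenerate boundary. For $T$ outside the action spectrum there are isomorphisms
$$
SH^{+,<T}_{*+n+1}(X;\ZZ_2)\cong H_*(N_T;\ZZ_2),\qquad SH^{S^1,+,<T}_{*+n+1}(X;\QQ)\cong H^{S^1}_*(N_T;\QQ),
$$
which commute with the maps that increase $T$.
\end{theorem}

The resulting equalities of barcodes hold for every smooth convex $X$. Indeed, for each $r>1$ there is an $X'$ as in the theorem with $r^{-1}X\subset X'\subset rX$. On either side of the isomorphisms, the modules of $X$ and $X'$ are then $2\log r$-interleaved in the variable $\log T$. For symplectic homology see \cite{prsz,us}, and for $N_T$ this is immediate from the definition. Letting $r\to1$, the claim follows from the stability of barcodes, \cite{csgo}.

Now let $X=X_\Omega$. Write the $j$th coordinate of a loop as $\sum_{m\neq0}x_{j,m}e^{2\pi imt}$. For $v\in\ZZ^n_{\geq0}$, let $F_v\cong\CC^{|v|}$ be the space of loops with $x_{j,m}=0$ unless $1\leq m\leq v_j$. Set
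$$
D_T=\{v\in\ZZ^n_{\geq0}\mid h(v)<T\},\qquad A_T=\bigcup_{v\in D_T}(F_v\smallsetminus\{0\}).
$$
The reparametrization and damping in the next proof are also used by Deutsch in \cite{de}, for a particular quadrilateral $\Omega$.

\begin{lemma}\label{spheres}
The spaces $N_T$ and $A_T$ are connected by $S^1$-equivariant maps which are natural in $T$ and induce isomorphisms in homology, and hence in equivariant homology.
\end{lemma}

\begin{proof}
Let $Z_T=\{\zeta\in\RR^n_{>0}\mid h(\zeta)<T\}$, a convex set. We have $H_X(z)=\sup_{\zeta\in Z_1}\sum\pi\zeta_j|z_j|^2$. The function $y\mapsto\inf_{\zeta\in Z_1}\sum|y_j|^2/(4\pi\zeta_j)$ is finite and convex, because the sum is jointly convex in $(y,\zeta)$. Its conjugate is $H_X$, so it equals $H_X^*$.

For a continuous loop $\zeta$ in $Z_T$, set
$$
Q(x,\zeta)=\sum_j\int_0^1\frac{|\dot x_j|^2}{4\pi\zeta_j}\,dt-\mathcal A(x),\qquad E=\{(x,\zeta)\mid Q(x,\zeta)<0\}.
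$$
Then $\inf_\zeta Q(x,\zeta)+\mathcal A(x)=\Psi(x)/T$. This follows from a partition of unity when $\dot x$ is continuous. It then holds in general, since both sides are convex and locally bounded in $x$, and hence continuous. So the open set $E$ projects onto $N_T$ with convex fibres. A partition of unity gives a section, and the projection is a homotopy equivalence.

Let $E^0\subset E$ be the subset where $\zeta$ is constant. Given $(x,\zeta)\in E$, let $\bar\zeta\in Z_T$ be the mean of $\zeta$, and set
$$
\zeta^s=(1-s)\zeta+s\bar\zeta,\qquad \theta^s_j(t)=\frac1{\bar\zeta_j}\int_0^t\zeta^s_j,\qquad x_j^s=x_j\circ(\theta_j^0)^{-1}\circ\theta_j^s.
$$
By a change of variables, $Q(x^s,\zeta^s)$ is independent of $s$. After subtracting the mean of $x^s$, we obtain a deformation retraction of $E$ onto $E^0$.

On $E^0$ we have $Q=\sum\pi m(m/\zeta_j-1)|x_{j,m}|^2$. The negative terms are those with $1\leq m<\zeta_j$. Define $\Phi(x,\zeta)$ by multiplying these coefficients of $x$ by $\zeta_j-m$, and all others by zero. This is a continuous equivariant map $E^0\to A_T$. The open sets
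$$
E_v=\{(x,\zeta)\in E^0\mid\zeta_j<v_j+1\text{ for all }j\},\qquad v\in D_T,
$$
cover $E^0$, as one sees by taking $v_j=\lfloor\zeta_j\rfloor$, and $\Phi$ maps $E_v$ to $F_v\smallsetminus\{0\}$.

This last map is a homotopy equivalence. Choose $\epsilon\in(0,1)$ with $\zeta^v=v+(\epsilon,\dots,\epsilon)\in Z_T$, and let $\iota(y)=(y,\zeta^v)$. Then $\Phi\circ\iota$ is a positive diagonal map. To deform the identity of $E_v$ to $\iota\circ\Phi$, first move $x$ linearly to $\Phi(x,\zeta)$. At time $s$, the negative terms of $Q$ are multiplied by a positive factor of at least $(1-s)^2$ and the others by exactly $(1-s)^2$, so $Q$ stays negative. Then move $\zeta$ linearly to $\zeta^v$, using the convexity of $Q$ in $\zeta$.

Both finite covers turn the coordinatewise minimum of $v$ and $v'$ into an intersection. Induction with the Mayer--Vietoris sequence now shows that $\Phi$ is a homology isomorphism. The required maps are $N_T\leftarrow E\supset E^0\to A_T$.
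\end{proof}

For a set $S$ of indices, let $e_S=\sum_{j\in S}e_j$. We define two complexes which do not depend on $\Omega$. Each of their generators carries a \emph{label} in $\ZZ^n_{\geq0}$.

The complex $\mathcal C$, over $\ZZ_2$, has a generator $(w,S)$ for each $w\in\ZZ^n_{\geq0}\smallsetminus\{0\}$ and each $S\subset\{j\mid w_j>0\}$. Its label is $w$, its degree is $n+2|w|-\#S$, and
\begin{equation}\label{dC}
\partial(w,S)=\sum_{j\in S}(w-e_j,S\smallsetminus j),
\end{equation}
where $(0,\emptyset)$ is read as zero. Since $\partial$ preserves $w-e_S$, this is a direct sum of finite complexes.

The complex $\mathcal D=\bigoplus_{k\geq1}\mathcal D_k$ is defined over $\QQ$. Here $\mathcal D_k$ is the cellular chain complex of the subdivision of $\RR^{n-1}_{\geq0}$ into unit cubes, with degrees raised by $n-1+2k$. We index the coordinates of $\RR^{n-1}$ by $2,\dots,n$, and give the cube $[u,u+e_S]$ the label
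$$
w=\big(\max\{k-|u|,0\},\ u+e_S\big).
$$
If $w_1>0$, then $k=|w|-\#S$ and the generator is determined by $(w,S)$. In this case its degree is $n-1+2|w|-\#S$.

\begin{lemma}\label{complexes}
Filter $\mathcal C$ and $\mathcal D$ by the value of $h$ on labels. Then their barcodes are $\BB(X_\Omega)$ and $\BB^{S^1}(X_\Omega)$, respectively.
\end{lemma}

\begin{proof}
We have $H_*(A_T)=H_{*+1}(A_T\cup\{0,\infty\},\{0,\infty\})$. Divide $\CC^m\smallsetminus\CC^{m-1}$ into the cell $\CC^{m-1}\times\RR_{>0}$, of dimension $2m-1$, and its complement, of dimension $2m$. The even cells are cycles, and the boundary of each odd cell is the preceding even cell. Products of these cells give \eqref{dC}, where $S$ records the odd factors. With Lemma \ref{spheres}, this proves the first assertion.

The action on $A_T$ has finite stabilizers. So its rational equivariant homology is the homology of $\bigcup_{v\in D_T}P_v$, where $P_v$ is the weighted projective space of $F_v$. It suffices to consider $T$ below an arbitrary bound. Then all the relevant $P_v$ are subcomplexes of one triangulated $P_N$. Let
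$$
Y_T=\bigcup_{u+e_S\in D_T}P_u\times[u,u+e_S],
$$
where $u\in\ZZ^n_{\geq0}$ and $S\subset\{1,\dots,n\}$. For a point of $\bigcup P_v$, let $v$ be the least vector such that $P_v$ contains it. The fibre of $Y_T$ over this point is star-shaped about $v$. By the Vietoris--Begle theorem, $Y_T\to\bigcup P_v$ is a homology isomorphism.

The rational homology of $P_N$ has one generator in each degree $2k-2$, for $1\leq k\leq|N|$, and that of $P_u$ maps isomorphically onto the part with $k\leq|u|$. Choose a chain map $C_*(P_N)\to H_*(P_N)$ which induces the identity. Since $\dim P_u=2|u|-2$, it restricts to a quasi-isomorphism from $C_*(P_u)$ to this part. Apply it to the first factor of the cellular chains of $Y_T$. Filtering by the dimension of the cubes, we see that the result is a quasi-isomorphism. This gives a natural isomorphism
$$
H_*(Y_T)\cong\bigoplus_{k\geq1}H_{*-2k+2}(G_{k,T}),
$$
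where $G_{k,T}$ is the union of the cubes $[u,u+e_S]$ with $|u|\geq k$ and $u+e_S\in D_T$.

Finally, project $G_{k,T}$ to $\RR^{n-1}$ along $e_1$. Over an interior point of a cube $[u,u+e_S]\subset\RR^{n-1}_{\geq0}$, the fibre is the convex hull of the integers $m\geq\max\{k-|u|,0\}$ with $h(m,u+e_S)<T$. So the projection is a homology isomorphism onto its image, and this image consists of the cubes whose labels lie in $D_T$.
\end{proof}

\section{Cancellation and collapse}\label{cancel}

Consider a chain complex over a field, with a fixed basis. If a basis element $d$ occurs in $\partial c$, we call $d$ a \emph{face} of $c$, and $c$ a \emph{coface} of $d$. A \emph{filtration} is a function $F$ on the basis, with finite sublevel sets, such that $F(d)\leq F(c)$ whenever $d$ is a face of $c$. The next lemma is a version of the cancellation of apparent pairs, see \cite{ba}.

\begin{lemma}\label{pairs}
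Let $(a_1,b_1),\dots,(a_r,b_r)$ be disjoint pairs of basis elements such that $a_i$ is a face of $b_i$, and $a_j$ is not a face of $b_i$ for $j>i$. Call $F$ adapted if, for each $i$, the element $a_i$ maximizes $F$ among the faces of $b_i$, and $b_i$ minimizes $F$ among the cofaces of $a_i$.

There is a differential on the span of the unpaired basis elements, independent of $F$, with the following property. For each adapted $F$, the barcode of the original complex is that of the smaller one together with the bars $[F(a_i),F(b_i)]$ in degrees $\deg a_i$.
\end{lemma}

\begin{proof}
Let $(a,b)=(a_1,b_1)$, scaled so that $\langle\partial b,a\rangle=1$. Replace $a$ by $\partial b$, and each $c\neq a,b$ by $c'=c-\langle\partial c,a\rangle b$. Since $F$ is adapted, this change of basis preserves the filtration.

We have $\langle\partial c',a\rangle=0$, so $\partial c'$ is a combination of $b$ and the elements $d'$. Applying $\partial$ again and taking the coefficient of $a$, we see that $b$ does not occur. So the complex is the direct sum of the span of $b$ and $\partial b$, and the span of the $c'$. The differential of the latter has coefficients
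$$
\langle\partial c,d\rangle-\langle\partial c,a\rangle\langle\partial b,d\rangle.
$$
These do not depend on $F$, and those with $d=a_j$ are unchanged. A new incidence from $c$ to $d$ arises only if $a$ was a face of $c$ and $d$ was a face of $b$. If $c=b_i$, this gives $F(d)\leq F(a)\leq F(a_i)$. If $d=a_i$, it gives $F(c)\geq F(b)\geq F(b_i)$. Hence the hypotheses persist, and we conclude by induction on $r$.
\end{proof}

\subsection{Proof of Proposition \ref{collapse}}
Permuting coordinates is a linear symplectomorphism, so we may assume that $\sigma=1$.

In $\mathcal C$, consider the pairs
$$
a=(w,S),\qquad b=(w+e_1,S\cup1),\qquad w\in W,\quad S\subset\{2,\dots,n\}.
$$
The only face of $b$ whose index set omits $1$ is $a$, so these pairs may be ordered in any way. In $\mathcal D$, consider the pairs
$$
a=(w,S),\qquad b=(w+e_1,S\cup2),\qquad w\in W,\quad S\subset\{3,\dots,n\}.
$$
The faces of $b$ whose index sets omit $2$ are $a$ and $(w+e_1-e_2,S)$, so we order these pairs by increasing $w_2$. Each finite summand of $\mathcal C$, and each $\mathcal D_k$, contains finitely many pairs.

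In both complexes, the faces of $b$ have labels of the form $w$ or $w+e_1-e_j$, and the cofaces of $a$ have labels of the form $w+e_j$. By (ii), the filtrations defined by $h$ and $h'$ are both adapted. By (i), every generator on which they differ is paired. So the smaller complexes of Lemma \ref{pairs} have the same barcodes for $h$ and $h'$. Counting the sets $S$ of each size, we see that the pairs associated to $w$ contribute exactly the terms in the statement. \qed

\section{Six patches of one sphere}\label{patches}

Fix $n\geq3$. We first find six linear images of a pointed hyperplane which are in convex position.

\begin{lemma}\label{matrices}
There are integer $n\times n$ matrices $C_1,\dots,C_6$, indices $\sigma(i)$, and vectors $p,\nu\in\RR^n$ with $\nu_2>0$, such that the following hold for $x^i=C_ip$ and $\nu^i=C_i^{-T}\nu$.
\begin{enumerate}
\item[(C1)] $C_i^T\ZZ^n=\ZZ\times\Lambda_i\times\ZZ^{n-3}$. In particular, $|\det C_i|=d_i$.
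\item[(C2)] $C_i^Te_{\sigma(i)}=e_1$, and the first entry of $C_i^Tv$ is $|v|$ for every $v$.
\item[(C3)] The entries of $x^i$ and $\nu^i$ are positive, and the $\sigma(i)$th entry of $x^i$ is strictly smaller than its other entries.
\item[(C4)] $\langle\nu^i,x^j\rangle<\langle\nu^i,x^i\rangle$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=3$, let $p=(1,8,5)$ and take the following matrices. In the table, $\xi^i$ is the solution of $C_i^T\xi^i=(5,2,2)$.
$$
\begin{array}{c|ccc|c|c|c}
i&\multicolumn{3}{c|}{\text{rows of }C_i}&\sigma(i)&x^i&\xi^i\\ \hline
1&(1,1,0)&(1,0,0)&(1,0,1)&2&(9,1,6)&(2,1,2)\\
2&(1,0,0)&(1,-2,4)&(1,2,-2)&1&(1,5,7)&(0,2,3)\\
3&(1,0,0)&(1,2,-2)&(1,-2,4)&1&(1,7,5)&(0,3,2)\\
4&(1,0,2)&(1,1,-1)&(1,0,0)&3&(11,4,1)&(2,2,1)\\
5&(1,2,-2)&(1,0,1)&(1,0,0)&3&(7,6,1)&(1,4,0)\\
6&(1,-1,2)&(1,0,0)&(1,1,0)&2&(3,1,9)&(1,1,3)
\end{array}
$$
Properties (C1) and (C2) can be read from the rows. We also have
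$$
\big(\langle\xi^i,x^j\rangle\big)_{i,j}=
\begin{pmatrix}
31&21&19&28&22&25\\
20&31&29&11&15&29\\
15&29&31&14&20&21\\
26&19&21&31&27&17\\
13&21&29&27&31&7\\
28&27&23&18&16&31
\end{pmatrix}.
$$
Set $\nu=(5+\frac1{10},2,2)$, so that $\nu^i=\xi^i+\frac1{10}e_{\sigma(i)}$. Then (C3) holds. Each entry of the last matrix increases by at most $\frac{11}{10}$, so (C4) holds as well.

For $n>3$, pad the three rows of $C_i$ with zeros and append the rows $e_1+e_j$, for $4\leq j\leq n$. Extend $p$ and $\nu$ by ones, and add $n-3$ to $\nu_1$. Then $x^i$ is extended by twos and $\nu^i$ by ones, and all four properties persist.
\end{proof}

For $\kappa>0$, set
$$
\varphi(z)=\langle\nu,z-p\rangle+\kappa\|z-p\|^2,\qquad B=\{\varphi\leq0\}.
$$
This is a round ball with outward normal $\nu$ at $p$. Let $\Pi$ be the compact polytope of all $x\in\RR^n_{\geq0}$ with $\langle\nu^i,x-x^i\rangle\leq0$ for every $i$.

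We call a smooth function $f\colon\RR^n\to\RR$ \emph{admissible} if its Hessian is positive definite, its first partial derivatives are positive on $\Pi$, $f(0)<0$, and the set $\Omega_f=\{x\in\RR^n_{\geq0}\mid f(x)\leq0\}$ lies in $\Pi$. In this case $X_{\Omega_f}$ is a convex toric domain. It is strongly convex, since the Hessian of $f\circ\mu$ is $D^2f(d\mu,d\mu)+2\pi\sum_j\partial_jf\,|dz_j|^2$.

\begin{lemma}\label{base}
For small $\kappa$, there is an admissible $f$ which equals $f_i=\varphi\circ C_i^{-1}$ near $x^i$, for each $i$.
\end{lemma}

\begin{proof}
We have $f_i(x)\geq\langle\nu^i,x-x^i\rangle$, and $f_i$ converges to this affine function as $\kappa\to0$. By (C3) and (C4), for small $\kappa$ the partial derivatives of $f_i$ are positive on $\Pi$, $f_i(0)<0$, and $f_i(x^j)<0=f_j(x^j)$ for $j\neq i$.

Let $M$ be the convolution of $\max\colon\RR^6\to\RR$ with an even mollifier of small support. It is convex, it is at least $\max$, and its partial derivatives are nonnegative and sum to one. It agrees with $\max$ away from a small neighborhood of the set where the maximum is tied. So $f=M(f_1,\dots,f_6)$ has the required properties.
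\end{proof}

Fix this $f$. Choose an open ball $U$ around $p$ so small that $\partial_2\varphi>0$ on $\overline U$, and the sets $C_iU$ are disjoint subsets of $\RR^n_{>0}$ on which $f=f_i$ and the $\sigma(i)$th coordinate is the smallest. Let $K$ be the open cone of nonzero outward normals to $\partial B\cap U$. Since $f$ is admissible, $C_i^{-T}K\subset\RR^n_{>0}$. We now select a sequence of blind spots in $U$.

\begin{lemma}\label{spots}
There are disjoint open balls $U_j$, $j\in\NN$, centered on $\partial B$, of radii $r_j=c(j+j_0)^{-2}$ for some $c,j_0>0$, and contained in a compact subset of $U$, with the following properties. Let $K_j$ be the cone of nonzero outward normals to $\partial B\cap U_j$, and set
$$
\mathcal W_j=\{u\in\ZZ^n\mid u\in K_j\text{ or }u+e_1\in K_j\}.
$$
\begin{itemize}
\item[(a)] The sets $\mathcal W_j$ are disjoint.
\item[(b)] If $u\in\mathcal W_j$, then $u$, $u+e_1$ and all the vectors $u+e_1-C_i^Te_l$ lie in $K$.
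\end{itemize}
\end{lemma}

\begin{proof}
Choose $p_\infty\in\partial B\cap U$ whose normal $\nu_\infty$ is not proportional to an integer vector. Let $\tau(u)=u_3/u_2$. The function $\tau\circ\nabla\varphi$ is Lipschitz on $U$ and has no critical points on $\partial B\cap U$. So, for large $j_0$, there are points $p_j$ on a short arc in $\partial B$ issuing from $p_\infty$ at which it takes the values $\tau(\nu_\infty)+(j+j_0)^{-1}$. Center $U_j$ at $p_j$. For small $c$, the ranges of $\tau\circ\nabla\varphi$ on the $U_j$ are disjoint. Since $\tau(u+e_1)=\tau(u)$, this gives (a).

As $j_0\to\infty$, the directions in $\bigcup K_j$ converge to that of $\nu_\infty$. So the length of the shortest integer vector in $\bigcup K_j$ tends to infinity, and so does the distance from these integer vectors to the complement of $K$. This gives (b).
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{four}, and \ref{sphere}}\label{proofs}

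\subsection{Proof of Theorem \ref{main}}

\subsubsection{The domains}
Let $\chi\geq0$ be a smooth function, compactly supported in the open unit ball and equal to one on the ball of radius $1/2$. Set $\eta_j(z)=t_j\chi((z-p_j)/r_j)$, where $p_j$ is the center of $U_j$, and let $B_j=\{\varphi+\eta_j\leq0\}$. The volume of $B\smallsetminus B_j$ is continuous in $t_j\geq0$. For a constant $c'>0$ independent of $j$, it is at least $c't_jr_j^{n-1}$ whenever $t_j\leq c'r_j$. So, for small $\delta_0>0$, we can choose $t_j=O(\delta_02^{-j}r_j^{1-n})$ such that
$$
\vol(B\smallsetminus B_j)=2^{-j}\delta_0/3.
$$
Since $r_j$ decays only polynomially, $\sum_j\|\eta_j\|_{C^m}=O(\delta_0)$ for each fixed $m$. Hence, for small $\delta_0$, each $B_j$ is strictly convex, and the function
\begin{equation}\label{perturbed}
f+\sum_{i=1}^6\sum_{j\in J_i}\eta_j\circ C_i^{-1}
\end{equation}
is admissible for all subsets $J_1,\dots,J_6$ of $\NN$.

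Given $\delta\in[0,\delta_0]$, choose $J\subset\NN$ with $\delta=\delta_0\sum_{j\in J}2^{-j}$. Let $V_\delta$ be the toric domain defined by \eqref{perturbed} with
$$
J_1=J_2=J_3=\NN\smallsetminus J,\qquad J_4=J_5=J_6=J.
$$
By (C1) and \eqref{index},
$$
\vol(V_\delta)=\vol(\Omega_f)-9\cdot\frac{\delta_0-\delta}{3}-6\cdot\frac{\delta}{3}=\vol(V_0)+\delta.
$$

\subsubsection{Their support functions}
We use the fact that if two convex sets agree near a point which maximizes a linear function on one of them, then this point maximizes it on both.

Let $h_0$ and $h_j$ be the support functions of $B$ and $B_j$. If $u\notin K_j$, then $h_j(u)=h_0(u)$. If $u\in K_j$, then the maximizer of $u$ on $B_j$ lies in $U_j$, since otherwise it would be the maximizer on $B$.

Now let $\Omega$ be defined by any function of the form \eqref{perturbed}, and suppose that $u=C_i^Tv$ lies in $K$. The set $C_i^{-1}\Omega\cap U$ is contained in $B$. It agrees with $B_j$ on $U_j$ for $j\in J_i$, and with $B$ on the rest of $U$. It follows that $v$ is maximized on $\Omega$ at a point of $C_iU$, and that
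\begin{equation}\label{local}
h(v)=\begin{cases}h_j(u)&\text{if $u\in K_j$ for some $j\in J_i$},\\ h_0(u)&\text{otherwise}.\end{cases}
\end{equation}

\subsubsection{Their barcodes}
We pass from $X_{\Omega_f}$ to $V_\delta$ in six steps, adding the bumps of the $i$th patch at the $i$th step. At this step we apply Proposition \ref{collapse} with
$$
\sigma=\sigma(i),\qquad W=\Big\{w\in\ZZ^n\ \Big|\ C_i^Tw\in\bigcup_{j\in J_i}\mathcal W_j\Big\}.
$$
By Lemma \ref{spots}(b), $W\subset\ZZ^n_{>0}$. If $h(v)$ changes, then the old maximizer of $v$ has been removed. So it lies in $C_iU_j$, and $C_i^Tv\in K_j$, for some $j\in J_i$. Together with (C2), this gives hypothesis (i).

For $w\in W$, Lemma \ref{spots}(b) shows that $w+e_\sigma-e_l$ and $w+e_\sigma$ are maximized at points $x$ and $y$ of $C_iU$, both before and after the step. Since $x_\sigma\leq x_l$ and $y_\sigma\leq y_l$, we get
$$
h(w+e_\sigma-e_l)\leq\langle w,x\rangle\leq h(w),\qquad h(w+e_\sigma)\leq\langle w+e_l,y\rangle\leq h(w+e_l).
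$$
This is hypothesis (ii).

For $u\in\mathcal W_j$, set
$$
\Delta_j(u)=\mathfrak b\big(u_1,[h_j(u),h_j(u+e_1)]\big)-\mathfrak b\big(u_1,[h_0(u),h_0(u+e_1)]\big).
$$
By Lemma \ref{spots}(a), neither $u$ nor $u+e_1$ lies in a cone $K_{j'}$ with $j'\neq j$. So (C2) and \eqref{local} show that the term of $w\in W$ in Proposition \ref{collapse} is $\Delta_j(C_i^Tw)$. Summing over the six steps and using (C1), we obtain
$$
\BB(V_\delta)-\BB(X_{\Omega_f})=\sum_{j\in\NN}\ \sum_{u\in\mathcal W_j}\Big(\sum_{i\,:\,j\in J_i}1_{\Lambda_i}(u_2,u_3)\Big)\Delta_j(u).
$$
The innermost sum runs over either $\{1,2,3\}$ or $\{4,5,6\}$. By \eqref{klein}, it does not depend on $J$. Hence $\BB(V_\delta)=\BB(V_0)$. The same argument applies to $\BB^{S^1}$.

\subsubsection{Their closed orbits}
The domains all agree near the coordinate hyperplanes. Over a boundary point $x$ with positive entries, the Reeb flow on $\mu^{-1}(x)$ is linear. It has period $T$ exactly when there is an integer outward normal $v$ at $x$ with $\langle v,x\rangle=T$, and the Maslov index of the orbits is then $2|v|$. The tori over $C_iU_j$ therefore correspond to the vectors $u\in K_j\cap C_i^T\ZZ^n$. They have Maslov index $2u_1$, and period $h_j(u)$ or $h_0(u)$ according to whether or not $j\in J_i$. By \eqref{klein}, the resulting counts are independent of $J$. \qed

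\subsection{Proof of Theorem \ref{four}}

\begin{lemma}\label{floor}
Let $\alpha,\beta,\tilde\alpha,\tilde\beta\in(0,1]$ each be irrational or equal to $1$, with $\alpha+\beta>1$. If $\lfloor k\alpha\rfloor+\lfloor k\beta\rfloor=\lfloor k\tilde\alpha\rfloor+\lfloor k\tilde\beta\rfloor$ for all $k\in\NN$, then $\{\alpha,\beta\}=\{\tilde\alpha,\tilde\beta\}$.
\end{lemma}

\begin{proof}
Letting $k\to\infty$ gives $\alpha+\beta=\tilde\alpha+\tilde\beta$. So the fractional parts satisfy
\begin{equation}\label{frac}
\{k\alpha\}+\{k\beta\}=\{k\tilde\alpha\}+\{k\tilde\beta\}.
\end{equation}
We may assume that one of the four numbers is irrational. Among the irrational ones, choose one whose cyclic subgroup of $\RR/\ZZ$ is maximal under inclusion. By symmetry, we may call it $\alpha$.

For irrational $\gamma$, equidistribution and the Fourier series of $\{x\}$ show that the mean over $k$ of $\{k\gamma\}e^{-2\pi ik\alpha}$ is $i/(2\pi m)$ if $\alpha\equiv m\gamma \pmod 1$, and is zero if there is no such $m$. For $\gamma=1$ it is zero. By maximality, only $m=\pm1$ can occur for our four numbers. Since $1<\alpha+\beta<2$, we have $\beta\not\equiv-\alpha$. So the mean obtained from the left side of \eqref{frac} has positive imaginary part. Hence $\tilde\alpha$ or $\tilde\beta$ equals $\alpha$, and the lemma follows.
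\end{proof}

Let $X_\Omega\subset\RR^4$ be as in the theorem, and set $a=h(e_1)$ and $b=h(e_2)$. Let $\lambda_k(T)$ be the number of $v\in D_T$ with $|v|=k$, and let $\epsilon_k(T)$ be the number of these which lie on an axis.

The complex $\mathcal D_k$ is that of a subdivided half-line. Its vertices $0,\dots,k$ are labeled by the $v$ with $|v|=k$. The edges between them are labeled by the $v\in\ZZ^2_{>0}$ with $|v|=k+1$. Each later edge has the same label as its right endpoint. So, for $T$ outside a discrete set, the number of bars of degree $2k+1$ which contain $T$ is
$$
\lambda_k(T)-\lambda_{k+1}(T)+\epsilon_{k+1}(T).
$$
Since $\lambda_1=\epsilon_1$, the sum of these numbers over $k\geq1$ is $\sum_{k\geq1}\epsilon_k(T)$. This counts the elements of the multiset $a\NN\sqcup b\NN$ below $T$. Thus the barcode determines $\{a,b\}$, and hence every $\epsilon_k$. Since $\lambda_k(T)=0$ for large $k$, it also determines every $\lambda_k(T)$.

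Consider the convex function $g(s)=h(1-s,s)$ on $[0,1]$. We have
$$
\lambda_k(kc)=\#\{m\in\{0,\dots,k\}\mid g(m/k)<c\},
$$
so $\min g$ is determined. For $c>\min g$, let $1-\beta(c)<\alpha(c)$ be the endpoints of the interval $\{g<c\}$. The functions $\alpha$ and $\beta$ are concave and nondecreasing. If $c$ is not the value of $g$ at a rational point, then each of them is irrational or equal to $1$, and
$$
\lambda_k(kc)=\lfloor k\alpha(c)\rfloor+\lfloor k\beta(c)\rfloor-k+1.
$$
By Lemma \ref{floor} and continuity, the barcode determines the functions $\max\{\alpha,\beta\}$ and $\min\{\alpha,\beta\}$. For almost every $c$, their derivatives form the unordered pair $\{\alpha'(c),\beta'(c)\}$. So the barcode determines
$$
\int_0^1g'(s)^2\,ds=\int_{\{\alpha'>0\}}\frac{dc}{\alpha'(c)}+\int_{\{\beta'>0\}}\frac{dc}{\beta'(c)}.
$$
It remains to observe that
\begin{equation}\label{area}
2\,\vol(X_\Omega)=a^2+b^2-\int_0^1g'(s)^2\,ds.
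\end{equation}
By approximation, it suffices to check this when $g$ is smooth. The outer boundary of $\Omega$ then consists of the curve $x(s)=(g-sg',\,g+(1-s)g')$ and the segments joining its ends to $(a,0)$ and $(0,b)$. Along the curve, $x_1dx_2-x_2dx_1=gg''\,ds$. So twice the area of $\Omega$ is
$$
a(a+g'(0))+\int_0^1gg''\,ds+b(b-g'(1)),
$$
and integration by parts gives \eqref{area}. \qed

\subsection{Proof of Theorem \ref{sphere}}

\subsubsection{Spheres of revolution}
Consider a metric $m(s)^2ds^2+\rho(s)^2d\theta^2$ on $S^2$, where $s\in[0,\ell]$, $\theta\in\RR/2\pi\ZZ$, and $\rho$ is Morse. Its meridians have length $2\int m\,ds$. Its geodesic parallels lie at the critical points of $\rho$ and have length $2\pi\rho$. Every other geodesic has Clairaut integral $\rho^2\dot\theta=\pm L$ for some $L>0$, and sweeps out a component $Q$ of $\{\rho>L\}$. If an endpoint of $Q$ is critical, the geodesic is not closed. Otherwise, these geodesics fill two tori in the unit tangent bundle. Set
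$$
I_Q(L)=\frac1\pi\int_Q\sqrt{1-L^2/\rho^2}\;m\,ds.
$$
Differentiating in $L$, one finds that a full oscillation changes $\theta$ by $\mp2\pi I_Q'$ and has length $2\pi(I_Q-LI_Q')$. So the two tori consist of closed geodesics of length $T$ exactly when the graph of $I_Q$ has an integer normal $v$ at $y=(L,I_Q(L))$ with $2\pi\langle v,y\rangle=T$.

\subsubsection{Six bulges}
Let $M_i$ be the $2\times2$ matrix obtained from the $3\times 3$ matrix $C_i$ by deleting the first column and the row $\sigma(i)$. Then $M_i^T\ZZ^2=\Lambda_i$. For $q=(8,5)$, the entries of $M_iq$ are at least $2$, and those of $M_i^{-T}(2,2)$ are positive. Let $\Gamma_0$ be a line through $q$ of irrational slope, with normal close to $(2,2)$. Then $M_i\Gamma_0$ is the graph of $L\mapsto c_i(R_i-L)$, where $c_i>0$ is irrational and $R_i>2$.

Start with $m=1$, and choose $\rho$ as follows. It equals $s$ near $0$ and $\ell-s$ near $\ell$. It has six maxima $s_1<\dots<s_6$, separated by five minima whose values satisfy $0<b_1<\dots<b_5<1/2$. On the component of $\{\rho>1\}$ containing $s_i$, which we call the $i$th bulge,
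$$
\rho(s)=R_i\cos\frac{s-s_i}{c_iR_i}.
$$
For $1<L<R_i$ and $Q$ in this bulge, we have $I_Q(L)=c_i(R_i-L)$. None of the corresponding geodesics is closed.

Let $\Gamma$ be the graph over $\Gamma_0$ of a small bump function, supported near $q$ and directed away from the origin, whose derivative takes each nonzero value finitely often. Let $A>0$ be the area between $\Gamma$ and $\Gamma_0$. Then $M_i\Gamma$ is the graph of $c_i(R_i-L)+\psi_i(L^2)$, where $\psi_i$ is smooth, small and compactly supported in $(1,R_i^2)$, and
$$
\int_0^\infty\psi_i(L^2)\,dL=d_iA.
$$

\subsubsection{Realizing the bumps}
Define
$$
\omega_i(r)=4r^2\int_0^\infty\psi_i''(r^2+t)\,t^{-1/2}\,dt.
$$
This is $r^2$ times a smooth function of $r^2$, and it vanishes on a neighborhood of $[R_i,\infty)$. Abel's identity $\int_x^y\frac{dt}{\sqrt{(t-x)(y-t)}}=\pi$ gives
\begin{equation}\label{abel}
\frac1\pi\int_L^\infty\sqrt{1-L^2/r^2}\;\omega_i(r)\,dr=\psi_i(L^2)\qquad\text{for all }L\geq0.
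\end{equation}
Indeed, the two sides have the same derivative with respect to $L^2$, and both vanish for large $L$.

Set $b_0=0$ and $b_6=1/2$. Let $\chi_i$ be a smooth function equal to $0$ near $[0,b_{i-1}]$ and to $1$ near $[b_i,\infty)$. The \emph{$i$th modification} adds to $m$ the function $(\chi_i\omega_i)(\rho)\,|\rho'|$ on the interval where $\rho$ increases to its maximum at $s_i$, and the function $((1-\chi_i)\omega_i)(\rho)\,|\rho'|$ on $[s_6,\ell]$. Both terms vanish near the critical points of $\rho$, and near the poles they are $\rho^2$ times smooth functions of $\rho^2$. For a small bump, any set of modifications therefore yields a smooth metric.

Since the $b_i$ increase, all the points with $\rho>L$ at which the $i$th modification is nonzero lie in the component $Q$ of $\{\rho>L\}$ containing $s_i$. By \eqref{abel}, it adds $\psi_i(L^2)$ to this $I_Q(L)$ and leaves the others unchanged. In other words, it replaces $M_i\Gamma_0$ by $M_i\Gamma$ in the $i$th bulge and changes no other graph. The case $L=0$ of \eqref{abel} shows that the length of the meridians is unchanged. Integrating \eqref{abel} in $L$ shows that the area increases by
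$$
2\pi\int_0^\infty r\,\omega_i(r)\,dr=8\pi d_iA.
$$

\subsubsection{Conclusion}
Let $g$ be obtained by making modifications $1,2,3$, and $g'$ by making modifications $4,5,6$. By \eqref{index}, their areas differ by $24\pi A$. Identify their unit tangent bundles by preserving base points and angles with the meridians. This preserves the Clairaut integral. Let $O$ be the open set of vectors which lie over the $i$th bulge, for some $i$, and have $1<L<R_i$. Outside $O$, the sets of vectors that generate closed geodesics of length $T$ coincide.

Consider the pairs $(z,u)$, where $u\in\ZZ^2$ is normal to $\Gamma$ at $z$ and $2\pi\langle u,z\rangle=T$. The tangent lines of $\Gamma$ stay away from the origin, so there are finitely many such $u$. By the choice of the bump, there are finitely many pairs. Each pair yields two tori in a modified $i$th bulge exactly when $M_i^{-T}u\in\ZZ^2$, that is, when $u\in\Lambda_i$. By \eqref{klein}, the closed geodesics of length $T$ in $O$ fill the same finite number of tori for $g$ and for $g'$. These tori are open and closed in the respective spaces of closed geodesics, which are therefore homeomorphic. \qed

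\section{Further Questions}\label{open}

\subsection{Dimension four}
The proof of Theorem \ref{four} uses the toric structure throughout, and the general case remains open.

\begin{question}
Do the barcodes of an arbitrary smooth star-shaped domain in $\RR^4$ determine its volume?
\end{question}

The spheres of Theorem \ref{sphere} have regions of negative curvature.

\begin{question}
Does the length spectrum of a convex surface, with multiplicities, determine its area?
\end{question}

\subsection{Finer structure}
Theorem \ref{main} says nothing about products on symplectic homology. Nor does it cover the equivariant theory with torsion coefficients, which carries more information by \cite{de}. In addition, the boundaries of the $V_\delta$ are degenerate.

\begin{question}
Does one of these finer structures determine the volume? Do the barcodes determine it among domains with nondegenerate boundary?
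\end{question}

\subsection{Isospectral variations of volume}
The changes in volume obtained here are small.

\begin{question}
For fixed $n\geq3$, can smooth star-shaped domains in $\RR^{2n}$ with the same barcodes have an arbitrarily large ratio of volumes?
\end{question}

\begin{thebibliography}{99}

\bibitem{ak} A. Abbondandolo and J. Kang, \emph{Symplectic homology of convex domains and Clarke's duality}, Duke Math. J. 171 (2022).

\bibitem{am} A. Abbondandolo and M. Mazzucchelli, \emph{Length spectrum rigidity and flexibility of spheres of revolution with one equator}, arXiv:2601.16804.

\bibitem{ba} U. Bauer, \emph{Ripser: efficient computation of Vietoris--Rips persistence barcodes}, J. Appl. Comput. Topol. 5 (2021).

\bibitem{csgo} F. Chazal, V. de Silva, M. Glisse and S. Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem{cg} D. Cristofaro-Gardiner, \emph{Symplectic Weyl laws}, arXiv:2512.05454.

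\bibitem{chr} D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos, \emph{The asymptotics of ECH capacities}, Invent. Math. 199 (2015).

\bibitem{cd} C. Croke and N. Dairbekov, \emph{Lengths and volumes in Riemannian manifolds}, Duke Math. J. 125 (2004).

\bibitem{de} A. Deutsch, \emph{Torsion phenomena in symplectic capacities via Clarke duality}, arXiv:2611.20238.

\bibitem{fhw} A. Floer, H. Hofer and K. Wysocki, \emph{Applications of symplectic homology I}, Math. Z. 217 (1994).

\bibitem{fk} S. Fulling and P. Kuchment, \emph{Coincidence of length spectra does not imply isospectrality}, Inverse Problems 21 (2005).

\bibitem{gh} J. Gutt and M. Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018).

\bibitem{hu} M. Hutchings, \emph{Classification of some open toric domains}, recorded lecture, 2024.

\bibitem{kl} E. Kerman and Y. Liang, \emph{On symplectic capacities and their blind spots}, arXiv:2109.01792.

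\bibitem{lmnr} C. Leininger, D. B. McReynolds, W. Neumann and A. Reid, \emph{Length and eigenvalue equivalence}, Int. Math. Res. Not. (2007).

\bibitem{lz} W. Li and B. Zhang, \emph{Capacities from the Chiu--Tamarkin complex II: Product formula and toric domains}, arXiv:2611.21220.

\bibitem{ma} S. Matijevi\'c, \emph{Positive ($S^1$-equivariant) symplectic homology of convex domains, higher capacities, and Clarke's duality}, arXiv:2410.13673.

\bibitem{pa} O. Parzanchevski, \emph{On $G$-sets and isospectrality}, Ann. Inst. Fourier 63 (2013).

\bibitem{prsz} L. Polterovich, D. Rosen, K. Samvelyan and J. Zhang, \emph{Topological persistence in geometry and analysis}, American Mathematical Society, 2020.

\bibitem{si} K. Siegel, \emph{Computing higher symplectic capacities I}, Int. Math. Res. Not. (2022).

\bibitem{su} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985).

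\bibitem{us} M. Usher, \emph{Symplectic Banach--Mazur distances between subsets of $\CC^n$}, arXiv:1811.00734.

\bibitem{zh} B. Zhang, \emph{Capacities from the Chiu--Tamarkin complex}, J. Symplectic Geom. 22 (2024).

\end{thebibliography}

\end{document}
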